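# The risk of the Gibbs sampler after polynomially many sweeps in kernel mixture models for Poisson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayes estimates of a Poisson intensity under a gamma process kernel mixture prior are usually computed with the Pólya urn Gibbs sampler, which may take very long to mix. We bound the risk of what the sampler returns without assuming that it has mixed. For a general kernel, a number of sweeps polynomial in the sample size $n$ gives squared Hellinger risk $O(\sqrt{\log n/n})$, plus a multiple of the approximation error of the model. This rate is exact: there are models in which the posterior has a nearly parametric rate, while the sampler stays at $\sqrt{\log n/n}$ for superpolynomial time. The obstruction disappears when the base measure gives mass at least one to every cell of a sufficiently fine partition. As a consequence, the sampler for one of Komaki's admissible shrinkage priors attains the minimax Kullback–Leibler rate over Hölder classes, up to logarithms, in polynomial time and in every dimension. The results apply equally to density estimation with Dirichlet process mixtures.

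## 1. Bayes procedures and their Monte Carlo approximations

Let $x_1,\dots,x_N$ be the points of a Poisson process with intensity $s\lambda$ on a space $\mathcal X$, where $s>0$ is known. Write $w=\int\lambda$ and $f_0=\lambda/w$. An estimate $\hat\lambda$ has Kullback–Leibler loss
$$D(\lambda,\hat\lambda)=\int\Big(\hat\lambda-\lambda+\lambda\log\frac{\lambda}{\hat\lambda}\Big)dx .$$
If a future period of length $t$ is predicted by the Poisson process with intensity $t\hat\lambda$, the predictive loss is $tD(\lambda,\hat\lambda)$. We also use $D$ for the divergence between probability measures, and put $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

A kernel is a family of probability densities $k(\cdot,u)$, $u\in U$. Write $k(x,\mu)=\int k(x,u)\mu(du)$, and $f_G=k(\cdot,G)$ for a probability measure $G$. Kernel mixture priors for densities and intensities go back to Lo (1984) and Lo and Weng (1989).

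Komaki (2021) considered $\lambda=wf_G$, where $G$ follows the Dirichlet process $\mathcal{D}i(\alpha)$ and $w$ has the improper density $w^{a-\gamma-1}$. Here $a=\alpha(U)$. He proved that the Bayes estimator and the Bayesian predictive density are admissible for $a-1\le\gamma<a$, and that $\gamma=a-1$ dominates every smaller $\gamma$. For $\gamma=a-1$, the Bayes estimator is $(N+1)/s$ times the posterior mean of $f_G$.

For any density estimator $\hat f$, the estimator $\hat\lambda=s^{-1}(N+1)\hat f$ satisfies
$$\mathrm E\,D(\lambda,\hat\lambda)=\frac1s+w\,\mathrm E\log\frac{sw}{N+1}+w\,\mathrm E\,D(f_0,\hat f)\le\frac1s+w\,\mathrm E\,D(f_0,\hat f),\tag{1}$$
because $\mathrm E[sw/(N+1)]\le1$. The remaining problem is therefore the estimation of $f_0$.

The posterior mean of $f_G$ has to be evaluated by Markov chain Monte Carlo. The standard method is the Pólya urn sampler (Escobar, 1994; Escobar and West, 1995; Neal, 2000). The frequentist theory of these priors concerns the exact posterior (Ghosal and van der Vaart, 2001; Shen, Tokdar and Ghosal, 2013; Donnet et al., 2017), and it transfers to the computed estimate only once the chain has converged.

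Convergence is hard to guarantee. Petrone, Roberts and Rosenthal (1999) proved uniform ergodicity for bounded kernels, but their bound does not give a polynomial running time. Slow mixing is seen in practice (Jain and Neal, 2004; Hastie, Liverani and Richardson, 2015). For finite Gaussian mixtures, Tosh and Dasgupta (2014) proved exponential lower bounds on the mixing time. Mou et al. (2019) obtained polynomial mixing for a specially designed algorithm in a two-component model.

In the present paper we study the sampler itself as an estimator. Our starting point is the fact that a Markov chain becomes *locally* stationary long before it mixes. This principle is due to Balasubramanian et al. (2022), Cheng et al. (2023) and Liu et al. (2024). The last of these papers also transfers local stationarity to a chain with an auxiliary variable, and we borrow that idea.

The new ingredient is a variance inequality for resampling the mass of an arbitrary subset of $U$. Its constant depends on neither the kernel nor the data. It forces the sampler to satisfy approximate likelihood equations, and these suffice because the log-likelihood is concave in the mixing measure. We know of no earlier polynomial-time risk bound for this sampler that covers general kernels.

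Section 2 gives the general bound and shows that it is sharp. Section 3 gives faster rates for base measures with large total mass, and Section 4 concludes. The proofs are in the appendices.

## 2. Risk of the Gibbs sampler for kernel mixture models

### 2.1. The sampler

We condition on $N=n\ge1$, so that $x_1,\dots,x_n$ are independent with density $f_0$. This density need not be a mixture. The spaces $\mathcal X$ and $U$ are standard Borel, and $k$ is jointly measurable. Put $\bar\alpha=\alpha/a$. We assume that $f_{\bar\alpha}>0$ and that there is a finite function $\bar k$ with
$$k(x,u)\le\bar k(x)\ \text{ for all } x,u,\qquad B:=\int\bar k\,dx<\infty .$$

The posterior distribution of the latent variables $\mathbf u=(u_1,\dots,u_n)$ is
$$\pi(d\mathbf u)\propto\prod_{i=1}^nk(x_i,u_i)\;p^{\rm CR}_\alpha(d\mathbf u),$$
where $p^{\rm CR}_\alpha$ is the law of the Chinese restaurant process. One *sweep* replaces $u_i$, for $i=1,\dots,n$ in turn, by a draw from the distribution proportional to
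$$k(x_i,u)\Big(\alpha+\sum_{j\ne i}\delta_{u_j}\Big)(du).$$
Except in Theorem 3, each sweep may be followed by any move that preserves $\pi$, such as a refreshment of the cluster locations or a split–merge step.

Let $\mathbf u^{(\tau)}$ be the state after $\tau$ iterations. The output is the usual Monte Carlo approximation to the posterior mean,
$$\hat f_T=\frac1T\sum_{\tau=0}^{T-1}\frac{k(\cdot,\alpha)+\sum_ik(\cdot,u_i^{(\tau)})}{a+n}.$$

Let $\nu_0$ be the initial distribution, which may depend on the data. Put $H_0=D(\nu_0,\pi)$, and let $H$ be any bound on $\mathrm E H_0$. Only $H$ enters the running time, so no warm start is needed.

**Lemma 1.**

1. *If the $u_i^{(0)}$ are independent with laws proportional to $k(x_i,u)\alpha(du)$ (the independent start), one may take $H=n\{\log(1+n/a)+D(f_0,f_{\bar\alpha})\}$.*
2. *Suppose that $\alpha$ has no atoms and $k(x,u)\le e^\Lambda k(x,u')$ for all $x,u,u'$. Start from an arbitrary clustering of the data, with cluster locations drawn from their conditional posterior. Then one may take $H=n\{\Lambda+\log(a+n)+\log(1+1/a)\}$.*

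We state the general bounds in Hellinger distance. For probability densities, $D(f,g)\le\{2+\log\sup(f/g)\}h^2(f,g)$ (Birgé and Massart, 1998, Lemma 5). Since $\hat f_T\ge af_{\bar\alpha}/(a+n)$, it follows that
$$D(f_0,\hat f_T)\le\big[2+\log\{K_0(1+n/a)\}\big]\,h^2(f_0,\hat f_T)\quad\text{if } f_0\le K_0f_{\bar\alpha}.\tag{2}$$
Together with (1), this converts each bound below into a bound on the Kullback–Leibler risk for the intensity.

### 2.2. Approximate likelihood equations

Given $\mathbf u$, draw $G$ from $\mathcal{D}i(\alpha+\sum_i\delta_{u_i})$. Independently, draw $S$ from the gamma distribution whose shape and rate both equal $r:=n+a$, and set $\mu=SG$. Let $\Pi$ be the joint law of $(\mathbf u,\mu)$ when $\mathbf u\sim\pi$. By conjugacy (Lo and Weng, 1989), $\Pi$ has the following description.

- The measure $\mu$ has density proportional to $\prod_ik(x_i,\mu)$ with respect to the gamma process with shape $\alpha$ and rate $r$.
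- Given $\mu$, the $u_i$ are independent, with laws proportional to $k(x_i,u)\mu(du)$.

For $C\subset U$ with $\alpha(C)>0$, let $\mathcal G_C$ be the $\sigma$-field generated by the restriction of $\mu$ to $U\setminus C$ and the normalized restriction of $\mu$ to $C$. It determines all of $\mu$ except the number $\mu(C)$.

**Lemma 2.** *For every data set and every $\varphi\in L^2(\pi)$,*
$$\mathrm E_\Pi\operatorname{Var}(\varphi\mid\mathcal G_C)\le2n\Big(1+\frac1{\alpha(C)}\Big)^2\sum_{i=1}^n\mathrm E_\pi\operatorname{Var}(\varphi\mid\mathbf u_{-i}).$$

Thus single-site updates simulate, at polynomial cost, an exact redraw of $\mu(C)$. Such a redraw can create or remove a cluster of any size.

Now fix a measurable partition $C_1,\dots,C_J$ of $U$ and put
$$\alpha_*=\min\{1,\alpha(C_1),\dots,\alpha(C_J)\}>0.$$
The partition is used only in the analysis. Let $G_j$ be the normalized restriction of $G$ to $C_j$, and let $\mathbb P_n$ be the empirical measure of the data.

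**Theorem 1.** *Let $\tau$ be uniform on $\{0,\dots,T-1\}$, and draw $G$ from $\mathcal{D}i(\alpha+\sum_i\delta_{u_i^{(\tau)}})$. Let $(p_1,\dots,p_J)$ be a probability vector that depends measurably on $(G_1,\dots,G_J)$, and put $f^*=\sum_jp_jf_{G_j}$. For every fixed data set and every $z\in(0,1]$,*
$$\mathrm E\,\mathbb P_n\frac{f^*}{f_G+z\bar k}\le1+\frac an+\mathbf 1\{\alpha_*<1\}\,\frac2{nz}\log\frac1{\alpha_*z}+\frac{4J}{\alpha_*z}\sqrt{\frac{n^3H_0}T}.\tag{3}$$

The nonparametric maximum likelihood estimate $\hat G$ is characterized by $\mathbb P_n(f/f_{\hat G})\le1$ for all mixtures $f$ (Lindsay, 1983). Theorem 1 is an approximate form of this condition, and it holds whether or not the chain has mixed.

Set
$$T_0=16\,n^7(BJ/\alpha_*)^2H.$$
If $T\ge T_0$ and $z\ge1/(nB)$, the last term of (3) has expectation at most $1/n$.

### 2.3. A risk bound for general kernels

From now on, $\mathrm E$ averages over both the data and the sampler.

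**Theorem 2.** *Suppose that for each $j$ there are functions $l_j,v_j$ with*
$$0\le l_j\le k(\cdot,u)\le v_j\le\bar k\quad(u\in C_j),\qquad\int(v_j-l_j)\,dx\le n^{-1/2}.$$
*Put $L=\log(enJ/\alpha_*)$. There is an absolute constant $c_1$ such that, for every $f_0$ and every $T\ge T_0$,*
$$\mathrm E\,h^2(f_0,\hat f_T)\le c_1\Big\{\inf_Gh^2(f_0,f_G)+\sqrt{\frac{BL}n}+\frac an\Big\}.$$

No identifiability, separation of components or bound on their number is assumed. When $B$ is bounded and $J$, $1/\alpha_*$ and $H$ are polynomial in $n$, the running time $T_0$ is polynomial and $L=O(\log n)$.

**Example.** Let $U$ be a cube and let $\alpha$ have a density bounded away from zero. Suppose that $|k(x,u)-k(x,u')|\le k_1(x)|u-u'|^\theta$ for some $\theta>0$ and some integrable $k_1$. Subcubes whose side is a suitable negative power of $n$ satisfy the assumption, with $B=O(1)$ and $L=O(\log n)$. The same partition works for discontinuous kernels such as $\mathbf 1\{0<x\le u\}/u$, $u\in[1,2]$.

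**Example.** Take a Gaussian location kernel on $\mathbb R^d$, a Gaussian base measure and the independent start. Let $f_0$ be bounded with sub-Gaussian tails.

Choose $R=c\sqrt{\log n}$ with $c$ large, and merge the complement of $[-R,R]^d$ in $\mathcal X$ into one point. This set has probability at most $n^{-2}$, so with probability at least $1-1/n$ the sampler is unaffected. The original $h^2(f_0,\hat f_T)$ is at most twice the merged one plus $3n^{-2}$.

The merged kernel has $B=O(\log^{d/2}n)$. Divide $[-2R,2R]^d\subset U$ into cubes of side about $1/n$, and take its complement as one more cell. Then $L=O(\log n)$, and Theorem 2 gives the remainder $(\log n)^{(d+2)/4}/\sqrt n$ in polynomial time.

### 2.4. Sharpness

The exact posterior often converges much faster than the rate in Theorem 2. The sampler need not share this advantage.

**Theorem 3.** *There are absolute positive constants $c_0,c_2,c_3,n_0$ with the following property. Let $n\ge n_0$, and let $M$ be even with $2\le M\le n^{1/3}$. There exist a kernel with $M+1$ components and $B\le7/4$, a base measure with $a\le2$ that gives mass at least $n^{-c_0}$ to each component, and a mixture $f_0$, such that:*

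1. *the exact posterior mean has risk $\mathrm E\,h^2\le c_2M\log n/n$;*
2. *the sampler with the independent start and no additional moves satisfies*
$$\mathrm E\,h^2(f_0,\hat f_T)\ge c_3\sqrt{\log n/n}\qquad\text{for every }T\le n^{M-2}.$$

For $M\asymp\log n$, the posterior has risk $O(\log^2n/n)$, while the bound of Theorem 2 is attained for $n^{c\log n}$ sweeps. For $M\asymp n^{1/3}$, a polynomial gap persists for more than $\exp(n^{1/3})$ sweeps. Hence $\sqrt{\log n/n}$ is the exact worst-case rate of the sampler in polynomial time, including the logarithm.

## 3. Base measures with large total mass

The logarithmic term in (3) is the cost of placing mass where the prior has little. It vanishes when every cell has $\alpha(C_j)\ge1$. Define
$$A(f_0)=\sup_{G_1,\dots,G_J}\ \min_{p}\ h^2\Big(f_0,\sum_jp_jf_{G_j}\Big),$$
where $G_j$ ranges over probability measures on $C_j$ and $p$ over probability vectors. This is the error that remains after the cell weights have been optimized, however the mass is arranged inside the cells.

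**Theorem 4.** *Suppose that $\alpha(C_j)\ge1$ for all $j$. Suppose also that there are $K$ pairs $0\le l\le v$ with $\int(v-l)\le\varepsilon$, such that every $f_G$ lies between the members of some pair. There is an absolute constant $c_4$ such that, for every $f_0$ and every $T\ge T_0$,*
$$\mathrm E\,h^2(f_0,\hat f_T)\le c_4\Big\{A(f_0)+\varepsilon+\frac{a+\log K}n\Big\}.$$

In the model of Theorem 3, for instance, giving mass one to each component restores the rate $M\log n/n$ in polynomial time.

For a nonparametric application, let $\mathcal X=U$ be the torus $[0,2\pi)^d$ with normalized Lebesgue measure. Use the von Mises kernel
$$k(x,u)=\prod_{l=1}^d\frac{\exp\{\sigma^{-2}\cos(x_l-u_l)\}}{I_0(\sigma^{-2})},$$
whose one-dimensional version appears in the numerical example of Komaki (2021).

**Corollary 1.** *Let $\beta>0$ and $R>1$. Put*
$$\sigma=\{(\log s)^{1+d/2}/s\}^{1/(2\beta+d)},$$
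*and let $\alpha$ be uniform with total mass $a=s\sigma^{2\beta}$. Start from any clustering as in Lemma 1(2), and take $T\ge s^{15}$. There are $c_5$ and $s_0$, depending only on $\beta,d,R$, such that for $s\ge s_0$ the estimator $\hat\lambda=s^{-1}(N+1)\hat f_T$ satisfies*
$$\sup_{\|\lambda\|_{C^\beta}\le R,\ \lambda\ge1/R}\mathrm E\,D(\lambda,\hat\lambda)\le c_5\log s\,\Big\{\frac{(\log s)^{1+d/2}}s\Big\}^{2\beta/(2\beta+d)}.$$

When $N=0$, $\hat f_T$ is understood to be $f_{\bar\alpha}$. Up to logarithms, the bound is the classical minimax rate $s^{-2\beta/(2\beta+d)}$ (see Kutoyants, 1998). The exponent in the number of sweeps depends on neither $d$ nor $\beta$.

## 4. Discussion and Conclusion

The Pólya urn sampler is a consistent estimator of a kernel mixture in polynomial time, even when it is far from equilibrium. For bounded total mass its worst-case rate is exactly $\sqrt{\log n/n}$. A large total mass can remove the gap between this rate and the minimax rate.

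This gives a computational reason for Komaki's shrinkage priors. The choice $\gamma=a-1$ allows $a$ to be large without inflating the estimate of the total intensity. Moreover, $\hat f_T$ does not depend on $\gamma$. The reduction in risk from $\gamma=0$ to $\gamma=a-1$ is therefore the same for the sampler's output, at every $T$, as for the exact Bayes estimator.

Several limitations remain. The exponents in $T_0$ are large and have not been optimized. The prior in Corollary 1 depends on $\beta$. Theorem 3 does not cover samplers with additional moves. Finally, the results concern point estimates and plug-in prediction: they do not imply that the output is admissible, or that its spread represents posterior uncertainty.

## Appendix A. Proofs of Theorems and Lemmas

**Proof of Lemma 1.** Let $m(\mathbf x)$ be the normalizing constant of $\pi$, which is a probability density in $\mathbf x$. Since $p^{\rm CR}_\alpha\ge\{a/(a+n)\}^n\bar\alpha^{\otimes n}$, the independent start satisfies
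$$H_0\le n\log(1+n/a)+\log\Big\{m(\mathbf x)\Big/\prod_if_{\bar\alpha}(x_i)\Big\}.$$
Part 1 follows because $\mathrm E\log\{m(\mathbf x)/\prod_if_0(x_i)\}\le0$.

In part 2, $H_0$ is minus the logarithm of the posterior probability of the clustering. Its prior probability is at least $\{\min(1,a)/(a+n)\}^n$, and its posterior probability is at least $e^{-n\Lambda}$ times this. ∎

**Proof of Lemma 2.** Write $\kappa=\alpha(C)$ and $\omega=\mu(C)$. Let $G_C$ be the normalized restriction of $\mu$ to $C$, and put $c_i=k(x_i,\mu|_{U\setminus C})$ and $d_i=k(x_i,G_C)$. Under the gamma process, $\omega$ is independent of $\mathcal G_C$. Hence, under $\Pi$ and given $\mathcal G_C$, it has density proportional to
$$\omega^{\kappa-1}e^{\ell(\omega)},\qquad\ell(\omega)=\sum_i\log(c_i+\omega d_i)-r\omega.\tag{4}$$
The function $\ell$ is concave.

*Step 1: a Poincaré inequality for $t=\log\omega$.* Its conditional density $q$ satisfies
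$$(\log q)'(t)=e^t\{\kappa e^{-t}+\ell'(e^t)\}.$$
The expression in braces decreases from $+\infty$ to $-r$. Let $t_0$ be its zero. Since $\ell'$ is nonincreasing, $q$ is unimodal with mode $t_0$ and
$$|(\log q)'(t)|\ge\kappa(1-e^{-|t-t_0|}).$$
For $t\ge t_0$ and $y\ge0$, this gives $q(t+y)\le q(t)e^{-\kappa(y-1)_+}$. Therefore $\int_t^\infty q\le b\,q(t)$, where $b=1+1/\kappa$. The corresponding bound holds to the left of $t_0$.

For a bounded smooth $F$, put $F_0=F-F(t_0)$. Integrating by parts on each side of $t_0$ gives $\int F_0^2q\le2b\int|F_0F'|q$. By the Cauchy–Schwarz inequality,
$$\operatorname{Var}_qF\le4b^2\int(F')^2q.\tag{5}$$

*Step 2: the derivative of a conditional mean.* With $\mathcal G_C$ fixed, let $F(t)=\mathrm E_\Pi[\varphi\mid\mu]$. Given $\mu$, the indicators $\mathbf 1\{u_i\in C\}$ are independent Bernoulli variables with odds $e^td_i/c_i$. The law of $\mathbf u$ given these indicators does not depend on $t$. Thus $F$ is bounded and smooth, and
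$$F'(t)=\operatorname{Cov}\Big(\varphi,\sum_i\mathbf 1\{u_i\in C\}\Bigm|\mu\Big),\qquad F'(t)^2\le\frac n4\operatorname{Var}(\varphi\mid\mu).$$
By (5) and the decomposition of variance,
$$\mathrm E\operatorname{Var}(\varphi\mid\mathcal G_C)\le(1+nb^2)\,\mathrm E\operatorname{Var}(\varphi\mid\mu).$$

*Step 3.* The $u_i$ are independent given $\mu$, so the Efron–Stein inequality gives
$$\mathrm E\operatorname{Var}(\varphi\mid\mu)\le\sum_i\mathrm E\operatorname{Var}(\varphi\mid\mu,\mathbf u_{-i})\le\sum_i\mathrm E\operatorname{Var}(\varphi\mid\mathbf u_{-i}).$$
Since $1+nb^2\le2nb^2$, the lemma follows. ∎

**Proof of Theorem 1.** We may assume that $H_0<\infty$.

*Step 1: local stationarity.* Let $\rho=\rho_0$ be the density of $\mathbf u^{(\tau)}$ with respect to $\pi$. The densities during the next sweep are $\rho_i=\mathrm E_\pi[\rho_{i-1}\mid\mathbf u_{-i}]$. The divergence from $\pi$ decreases during this sweep by
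$$\delta_\tau=\sum_i\mathrm E_\pi\Big[\rho_{i-1}\log\frac{\rho_{i-1}}{\rho_i}\Big]\ge\sum_i\|\sqrt{\rho_{i-1}}-\sqrt{\rho_i}\|^2,$$
where the norm is that of $L^2(\pi)$. Additional moves cannot increase the divergence, so $\sum_\tau\delta_\tau\le H_0$.

Since $\rho_i$ is a function of $\mathbf u_{-i}$,
$$\mathrm E_\pi\operatorname{Var}(\sqrt\rho\mid\mathbf u_{-i})\le\|\sqrt{\rho_0}-\sqrt{\rho_i}\|^2\le n\delta_\tau.$$
For a cell $C$, Lemma 2 now gives $\mathrm E_\Pi\operatorname{Var}(\sqrt\rho\mid\mathcal G_C)\le8n^3\delta_\tau/\alpha_*^2$.

Put $\bar\rho=\mathrm E_\Pi[\rho\mid\mathcal G_C]$. Because $\sqrt{\bar\rho}\ge\mathrm E_\Pi[\sqrt\rho\mid\mathcal G_C]$,
$$\mathrm E_\Pi(\sqrt\rho-\sqrt{\bar\rho})^2\le2\,\mathrm E_\Pi\operatorname{Var}(\sqrt\rho\mid\mathcal G_C).$$
The law of $(\mathbf u^{(\tau)},\mu)$ is $\rho\Pi$. Its total variation distance from $\bar\rho\Pi$ is therefore at most $4\sqrt{n^3\delta_\tau}/\alpha_*$. Averaging over $\tau$, we obtain, for every function $\Phi(\mu)$ with values in $[0,1/z]$,
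$$\mathrm E\,\Phi\le\mathrm E\,\mathrm E_\Pi[\Phi\mid\mathcal G_C]+\frac4{\alpha_*z}\sqrt{\frac{n^3H_0}T}.\tag{6}$$

*Step 2: the exact conditional law.* In the notation of (4), put
$$R_C=\frac1n\sum_i\frac{d_i}{k(x_i,\mu)+zd_i}=1+\frac an+\frac{\ell'(\omega+z)}n\in[0,1/z].$$
Expectations in this step are under (4). By concavity,
$$\ell(\omega+y)-\ell(\omega)\ge y\,\ell'(\omega+z)\qquad(0\le y\le z).\tag{7}$$

If $\kappa\ge1$, then $\omega^{\kappa-1}\le(\omega+z)^{\kappa-1}$, so $\mathrm Ee^{\ell(\omega+z)-\ell(\omega)}\le1$. Jensen's inequality and (7) give $\mathrm E\ell'(\omega+z)\le0$.

For general $\kappa$, Fubini's theorem gives
$$\int_0^\infty\mathrm Ee^{\ell(\omega+y)-\ell(\omega)}dy=\frac{\mathrm E\omega}\kappa\le\frac1\kappa.$$
The inequality holds because (4) is a mixture of gamma laws with rate $r$ and shapes at most $\kappa+n\le r$. Apply Jensen's inequality with $y$ uniform on $[0,z]$, and use (7). This yields
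$$\mathrm E\ell'(\omega+z)\le\frac2z\log\frac1{\kappa z}.$$
Thus, for each cell, $\mathrm E_\Pi[R_{C_j}\mid\mathcal G_{C_j}]$ is bounded by the sum of the first three terms on the right of (3).

*Step 3.* The weight $p_j$ is $\mathcal G_{C_j}$-measurable. Apply (6) to $\Phi=p_jR_{C_j}$ and sum over $j$. This bounds $\mathrm E\sum_jp_jR_{C_j}$ by the right side of (3).

Since $f_{G_j}\le\bar k$,
$$\sum_jp_jR_{C_j}\ge\mathbb P_n\frac{f^*}{Sf_G+z\bar k}.$$
Finally, $S$ has mean one and is independent of $G$. Jensen's inequality allows us to replace $S$ by $1$. ∎

To pass from likelihood equations to risk, we use a bounded transform of the likelihood ratio, following van de Geer (1996). For integrable $f\ge0$ and $g>0$, put
$$\psi_{f,g}=\frac{f-g}{f+g}.$$
Then $|\psi_{f,g}|\le1$ and $2\psi_{f,g}\le f/g-1$. Write $P_0$ for integration against $f_0$.

**Lemma 3.** *Let $(f,g)$ be selected, possibly using the data and additional randomness, from a fixed family of $K$ pairs. Then*
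$$\mathrm Eh^2(f_0,g)\le96\,\mathrm Eh^2(f_0,f)+8\,\mathrm E\!\int(g-f)+16\,\mathrm E\,\mathbb P_n\psi_{f,g}+\frac{256\log K}n.$$

**Proof.** First fix a pair. Write $\psi=\psi_{f,g}$, $\eta=h(f_0,f)$ and $\Delta=\int(f+g)\psi^2$. Then
$$\int f\psi=\tfrac12\int(f-g)+\tfrac12\Delta,\qquad(P_0\psi^2)^{1/2}\le\sqrt\Delta+\eta .$$
By the Cauchy–Schwarz inequality,
$$\Big|\int(f_0-f)\psi\Big|\le\eta(2\sqrt\Delta+\eta)\le\Delta/4+5\eta^2.$$
Also $\Delta\ge h^2(f,g)\ge h^2(f_0,g)/2-\eta^2$. Combining these bounds,
$$P_0\psi-\tfrac1{16}P_0\psi^2\ge Q_{f,g}:=\tfrac1{16}h^2(f_0,g)-6\eta^2-\tfrac12\int(g-f).$$
Since $e^y\le1+y+y^2$ for $|y|\le1$, we get
$$\mathrm E\exp\{n(Q_{f,g}-\mathbb P_n\psi_{f,g})/16\}\le1 .$$
Summing over the family and applying Jensen's inequality gives $\mathrm E\max(Q_{f,g}-\mathbb P_n\psi_{f,g})\le16\log K/n$. The assertion follows. ∎

Below, $\lesssim$ hides an absolute constant. We use the convexity of $h^2$ and the bound $h^2(f,g)\le\int|f-g|$. With $G$ as in Theorem 1, $\hat f_T$ is the conditional mean of $f_G$ given the data and the chain. It therefore suffices to bound $\mathrm Eh^2(f_0,f_G)$.

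**Proof of Theorem 2.** We may assume that $BL\le n$, since $h^2\le2$. Put
$$z=\sqrt{L/(nB)}\in[1/n,1],\qquad m=\lceil1/z\rceil,\qquad\varepsilon=n^{-1/2}.$$
Fix a probability measure $G_0$, and define
$$p_j=G_0(C_j),\qquad f=\sum_jp_jl_j,\qquad g=\sum_jG(C_j)v_j+z\bar k.$$
The function $f$ is nonrandom, and $\eta^2:=h^2(f_0,f)\le2h^2(f_0,f_{G_0})+2\varepsilon$. We have $f\le f^*$ and $g\ge f_G+z\bar k$, so Theorem 1 gives
$$2\,\mathrm E\,\mathbb P_n\psi_{f,g}\le\frac{a+1}n+\frac{2L}{nz}.\tag{8}$$

We discretize $g$ by Maurey's sampling argument (Pisier, 1981). Given $G$, draw $j_1,\dots,j_m$ independently with probabilities $G(C_j)$, and put
$$\tilde g=\frac1m\sum_{e=1}^mv_{j_e}+z\bar k.$$
This function takes at most $J^m$ values. Its conditional mean is $g$, and its conditional variance is at most $\bar kg/m$ at each point.

Write $\tilde{\mathrm E}$ for this conditional expectation. Since $\psi_{f,g}=2f/(f+g)-1$,
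$$\tilde{\mathrm E}\psi_{f,\tilde g}-\psi_{f,g}=2f\,\tilde{\mathrm E}\frac{(\tilde g-g)^2}{(f+g)^2(f+\tilde g)}\le\frac2m\,\frac{\bar k}{f+z\bar k}.$$
The last function is nonrandom. From $f_0\le2f+2(\sqrt{f_0}-\sqrt f)^2$, its $P_0$-integral is at most $(2/m)(2B+2\eta^2/z)\le4zB+4\eta^2$.

Furthermore, $\int(\tilde g-f)\le2\varepsilon+zB$ and $m\log J\le2L/z$. Lemma 3 and (8) give
$$\mathrm Eh^2(f_0,\tilde g)\lesssim\eta^2+\varepsilon+zB+\frac L{nz}+\frac{a+1}n.$$
By convexity, the same bound holds for $g$. Finally, $h^2(g,f_G)\le\varepsilon+zB$. Both $zB$ and $L/(nz)$ equal $\sqrt{BL/n}$, which is at least $\varepsilon$. Taking the infimum over $G_0$ completes the proof. ∎

**Proof of Theorem 3.** Let $\mathcal X=\{-1,1\}^{M+1}$, with the uniform reference measure and coordinates $\xi_0,\dots,\xi_M$. Put
$$\bar\xi=\frac1M\sum_{j\ge1}\xi_j,\qquad\zeta=2\sqrt{\log n/n},\qquad\epsilon=\sqrt\zeta .$$
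For large $n$ we have $\epsilon\le1/4$. On $U=\{0,\dots,M\}$, define
$$k(\cdot,0)=1,\qquad k(\cdot,j)=1+\epsilon\xi_0+(\xi_j-\bar\xi)/4\quad(j\ge1).$$
These functions take values in $[1/4,7/4]$. The uniform mixture over $j\ge1$ is $f_0=1+\epsilon\xi_0$. Let $\alpha(\{0\})=1$, and $\alpha(\{j\})=\alpha_1:=n^{-1028}$ for $j\ge1$.

*Part 2.* By Hoeffding's inequality, with probability at least $1-1/n$ the empirical means of all $\xi_j$ and all $\xi_j\xi_l$, $j\ne l$, are within $\zeta$ of their expectations. These expectations vanish, except that $P_0\xi_0=\epsilon$. Fix such a data set.

Let $V\subset\{1,\dots,M\}$ have size $m$, where $1\le m\le M/2$. Let $G$ be supported on $V\cup\{0\}$, and put $t=G(V)$. Then
$$y:=f_G-1=\sum_{j\ge0}b_j\xi_j,\qquad b_0=\epsilon t,\quad b_j=\{G(\{j\})-t/M\}/4\quad(j\ge1).$$
The coefficients satisfy
$$\sum_j|b_j|\le t,\qquad\sum_jb_j^2\ge\frac1{16}\Big(\frac{t^2}m-\frac{t^2}M\Big)\ge\frac{t^2}{32m}.$$
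For large $n$ we have $\zeta m\le1/64$. Hence $\mathbb P_ny\le2\zeta t$ and $\mathbb P_ny^2\ge t^2/(64m)$. Using $\log(1+y)\le y-y^2/4$ for $-1<y\le1$,
$$\sum_i\log f_G(x_i)\le n\Big(2\zeta t-\frac{t^2}{256m}\Big)\le1024\,m\log n.\tag{9}$$

Let $\mathbf 0$ be the state with all labels zero. Consider a state whose set of nonzero labels is exactly $V$, with label counts $n_j$. Its prior probability divided by that of $\mathbf 0$ is at most
$$\alpha_1^m\frac{\prod_{j\in V\cup\{0\}}n_j!}{n!}=\alpha_1^m\binom{n+m}m\cdot\frac{m!\prod_{j\in V\cup\{0\}}n_j!}{(n+m)!}.$$
The last factor is the probability of this state under the uniform Dirichlet prior on $V\cup\{0\}$.

Multiply by $\prod_ik(x_i,u_i)$, sum over such states, and apply (9). Then sum over $V$. If $E_m$ is the set of states with exactly $m$ distinct nonzero labels, we obtain
$$\frac{\pi(E_m)}{\pi(\mathbf 0)}\le\{M\alpha_1(n+1)n^{1024}\}^m\le n^{-2m}\qquad(1\le m\le M/2).$$

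For the chain started at $\mathbf 0$, the law after any number of single-site updates is at most $\pi/\pi(\mathbf 0)$. An update changes the number of distinct nonzero labels by at most one. To exceed $M/2$ such labels, the chain must therefore visit $E_{M/2}$ during one of at most $nT$ updates. Consequently, for $\tau<T\le n^{M-2}$,
$$\Pr(\mathbf u^{(\tau)}\ne\mathbf 0)\le2n^{-2}+nTn^{-M}\le2/n.$$

The independent start differs from $\mathbf 0$ with probability at most $2nM\alpha_1\le1/n$. It follows that $\mathrm E\|\hat f_T-1\|_\infty\lesssim1/n$. Since $h^2(f_0,1)\ge\epsilon^2/5=\zeta/5$, part 2 follows.

*Part 1.* The prior density of $(G(\{1\}),\dots,G(\{M\}))$ is at least $\alpha_1^M/2$. The region where all these weights are at least $(1-1/n)/M$ has volume $n^{-M}/M!$, and on it $f_G\ge(1-1/n)f_0$. Hence
$$\log\Big\{\prod_if_0(x_i)\Big/m(\mathbf x)\Big\}\lesssim M\log n.$$
For a posterior draw $G$, the conditional mean of $\sum_i\log f_G(x_i)$ is at least $\log m(\mathbf x)$.

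Round the weights of $G$ up to multiples of $n^{-2}$. This gives $g\ge f_G$ with $\int g\le1+1/n$, from a family of at most $(n^2+1)^{M+1}$ functions. Each fixed member satisfies
$$\mathrm E\prod_i\sqrt{g(x_i)/f_0(x_i)}\le\exp\{(1-nh^2(f_0,g))/2\}.$$
The maximal inequality used in Lemma 3 then gives
$$n\,\mathrm Eh^2(f_0,g)\le\mathrm E\sum_i\log\frac{f_0(x_i)}{g(x_i)}+1+2(M+1)\log(n^2+1)\lesssim M\log n.$$
Since $h^2(g,f_G)\le1/n$, convexity proves part 1. ∎

**Proof of Theorem 4.** Take $z=1/(nB)$. Choose $p$ measurably from a countable dense subset of the simplex so that $h^2(f_0,f^*)\le A(f_0)+1/n$.

Let $f$ be the lower member of a pair enclosing $f^*$. Let $g$ be $z\bar k$ plus the upper member of a pair enclosing $f_G$. There are at most $K^2$ possibilities for $(f,g)$. Since $\alpha_*=1$, Theorem 1 gives
$$2\,\mathrm E\,\mathbb P_n\psi_{f,g}\le(a+1)/n.$$
Moreover,
$$h^2(f_0,f)\le2A(f_0)+\frac2n+2\varepsilon,\qquad\int(g-f)\le2\varepsilon+\frac1n,\qquad h^2(g,f_G)\le\varepsilon+\frac1n.$$
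The result follows from Lemma 3 and $a\ge1$. ∎

## Appendix B. Proof of Corollary 1

Constants here may depend on $\beta,d,R$, and $s$ is large. The density $f_0$ has bounded $C^\beta$ norm and takes values in $[1/R_1,R_1]$, where $R_1=R^2$.

Let $\mathcal T_m$ be the real trigonometric polynomials of degree at most $m$ in each variable. We use two classical facts:

- Jackson's theorem: $f_0$ is within $O(m^{-\beta})$ of $\mathcal T_m$ in the supremum norm.
- Bernstein's inequality: $\|\partial_lP\|_p\le m\|P\|_p$ for $P\in\mathcal T_m$ and $p=1,\infty$.

*Step 1: the kernel.* Write $k(x,u)=k(x-u)$. The bounds $2x^2/\pi^2\le1-\cos x\le x^2/2$ on $[-\pi,\pi]$ show that $\sup k=O(\sigma^{-d})$ and that $k$ has first absolute moment $O(\sigma)$.

Shift each contour in the Fourier integral by $y=\sigma\sqrt{\log s}\le1$. This gives
$$|\hat k(j)|\le\exp\{d\sigma^{-2}(\cosh y-1)-y|j|_1\}\le s^de^{-y|j|_1}.$$
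For $m=\lceil(d+4)\sigma^{-1}\sqrt{\log s}\rceil$, the Fourier truncation $k_m\in\mathcal T_m$ therefore satisfies $\|k-k_m\|_\infty\le s^{-2}$.

Round the Fourier coefficients of $k_m*G$, which are bounded by one. This produces the pairs required in Theorem 4, with
$$\varepsilon=O(s^{-2}),\qquad\log K=O(m^d\log s)=O(a).$$

*Step 2: a positive mixing density.* Let $m_0=\lfloor c/\sigma\rfloor$, where $c$ is small. Choose $P^0\in\mathcal T_{m_0}$ with $\int P^0=1$ and $\|P^0-f_0\|_\infty=O(\sigma^\beta)$.

By Bernstein's inequality, convolution with $k$ differs from the identity on $(\mathcal T_{m_0},\|\cdot\|_\infty)$ by an operator of norm $O(c)$. A Neumann series therefore gives $g_0\in\mathcal T_{m_0}$ with
$$k*g_0=P^0,\qquad\int g_0=1,\qquad\frac1{2R_1}\le g_0\le2R_1.$$

*Step 3: weights for arbitrary $G_1,\dots,G_J$.* We use the duality argument for positive quadrature of Mhaskar, Narcowich and Ward (2001). Divide the torus into $J=O(m^d)$ equal cubes of side $\varrho$, so small that
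$$\theta:=e^{dm\varrho}-1\le\frac1{8R_1^2}.$$
Then $\alpha(C_j)=a/J\ge1$.

Write $G_j(P)=\int P\,dG_j$, and let $|C_j|$ be the normalized volume. For $P\in\mathcal T_m$ and $x\in C_j$, Taylor expansion gives
$$|P(x)-G_j(P)|\le\sum_{\nu\ne0}\frac{\varrho^{|\nu|}}{\nu!}|\partial^\nu P(x)|.$$
Integrating and applying Bernstein's inequality,
$$\sum_j\int_{C_j}|P-G_j(P)|\le\theta\|P\|_1,\qquad\sum_j|C_j||G_j(P)|\ge(1-\theta)\|P\|_1.$$
Consequently,
$$\Big|\int Pg_0-\sum_jG_j(P)\int_{C_j}g_0\Big|\le2R_1\theta\|P\|_1\le\frac1{2R_1}\sum_j|C_j||G_j(P)|.$$

By the Hahn–Banach theorem, the linear functional inside the absolute value on the left equals $\sum_je_j|C_j|G_j(P)$ for some $|e_j|\le1/(2R_1)$. Put
$$p_j=\int_{C_j}g_0+e_j|C_j|\ge0.$$
Then $\sum_jp_jG_j(P)=\int Pg_0$ for all $P\in\mathcal T_m$. Taking $P=1$ shows that $p$ is a probability vector. Taking $P=k_m(x-\cdot)$ gives $\|\sum_jp_jf_{G_j}-P^0\|_\infty\le2s^{-2}$. As $f_0$ is bounded below, $A(f_0)=O(\sigma^{2\beta})$.

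*Step 4: conclusion.* Condition on $N=n\in[s/(2R),2Rs]$. We have $B=O(s)$ and $J\le s$. Lemma 1(2), with $\Lambda=2d\sigma^{-2}$, gives $H=O(s^3)$. Hence $T_0=O(s^{14})$, which is at most $T$.

Theorem 4 gives
$$\mathrm Eh^2(f_0,\hat f_T)=O(\sigma^{2\beta}+a/s)=O(\sigma^{2\beta}).$$
Since $f_{\bar\alpha}=1$, inequality (2) converts this to Kullback–Leibler risk at the cost of a factor $O(\log s)$.

The remaining values of $N$ have exponentially small probability, and $D(f_0,\hat f_T)\le\log\{R_1(1+N/a)\}$ always. They contribute $O(1/s)$. The corollary now follows from (1). ∎
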